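\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sQ}{{\mathscr Q}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\m}{{\rm m}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SCi}{SC$_\infty$}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cost}{cost}

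\begin{document}

\title{Entropy, Shannon orbit equivalence, and weighted cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Li proved that maximum sofic entropy cannot decrease under a Shannon orbit
equivalence issuing from a free p.m.p.\ action of a group that has a w-normal subgroup which is
amenable, not locally finite, and not virtually cyclic. We give a short proof of this theorem.
A cost argument produces a single complete section which is connected, within each orbit,
by a graph of arbitrarily small weighted cost. Because the section does not depend on a scale,
sofic models can then be transferred from one group to the other by an explicit formula, with no
error terms to track. We also recover the entropy inequality for all actions with property SC.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An orbit equivalence remembers which points lie on a common orbit and forgets how the group
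moves between them, while entropy counts configurations that are parametrized by the group.
For infinite amenable groups nothing of the entropy survives, since all of their free ergodic
p.m.p.\ actions are orbit equivalent \cite{OrnWei80}. Rudolph and Weiss located the loss
by showing that entropy \emph{relative} to a factor that carries the cocycles is
preserved \cite{RudWei00}. One can therefore hope to preserve entropy itself whenever the
cocycles can be recorded using very little information.

Austin turned this into a method \cite{Aus16}. For finitely generated amenable groups
of superlinear growth he showed that an integrable orbit equivalence, once restricted to a
suitable subset, lives on a factor of arbitrarily small entropy. The reason is that the
subset can be connected by a very sparse graph, and the restricted cocycle is determined by its values
on the edges. Kerr and Li carried the method over to sofic entropy and to
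\emph{Shannon orbit equivalence}, where the cocycle partitions are only asked to have finite
Shannon entropy. Their main result is the following \cite[Theorem~A]{KerLi21}. In it
$h_\mu$ and $h_\nu$ stand for maximum sofic measure entropy. All of the terms are defined in
Section~\ref{S-preliminaries}.

\begin{theoremi}[Kerr--Li]\label{T-main}
Suppose that two free p.m.p.\ actions $G\curvearrowright (X,\mu )$ and $H\curvearrowright (Y,\nu )$
of countable groups are Shannon orbit equivalent, and that some w-normal subgroup of $G$ is
amenable, not locally finite, and not virtually cyclic. Then
\[
h_\nu (H\curvearrowright Y) \geq h_\mu (G\curvearrowright X).
\]
\end{theoremi}

As explained in \cite{KerLi21}, it follows that Shannon orbit equivalence and measure conjugacy
coincide for the Bernoulli actions of any such $G$ that is sofic. The sequels
\cite{KerLi23,KerLi24} treat bounded orbit equivalence and virtually Abelian groups. They
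draw on the results of \cite{KerLi21}, and we know of no other proof of Theorem~\ref{T-main}.

Our purpose is to give a short one. The outline is still that of Austin and Kerr--Li:
connect a set $W$ by a sparse graph, use the pigeonhole principle to find many sofic models that
see the same cocycle values on the graph, build a sofic approximation for $H$ from one of these
models, and rebuild the others from their values on $W$. In \cite{KerLi21} the geometric input is
\emph{property SC}, which for each finite set $T\subseteq G$ supplies a new set $W$ and a new graph
joining those points of $W$ that differ by an element of $T$. Since these objects change with the scale,
the transfer of models is done there one scale at a time, under a long hierarchy of error parameters.

We work instead with one $W$ and one graph that serve for $T=G$, as Austin did in the finitely
generated amenable case. We call this property \SCi. It simplifies both halves of the proof.

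On the geometric side, we measure length in the amenable subgroup using the very weights
by which edges are to be charged. The exclusion of local finiteness and virtual cyclicity then makes the balls grow
superlinearly, whether or not the subgroup is finitely generated (Lemma~\ref{L-growth}).
We take $W$ to be a maximal separated set and connect it using one lemma on spanning forests.
Only edges are added as we climb the w-normal chain, so limit ordinals need no argument.
This replaces the connected quasitilings, the separate treatment of locally virtually cyclic groups,
the shrinking property, and the variants SC$'$ and SC$''$ of \cite{KerLi21}.
The use of a weighted cost comes from \cite{Aus16}. The forest argument and the passage
from a normal subgroup are adapted from the cost theory of Levitt \cite{Lev95} and
Gaboriau \cite{Gab00}.

On the entropy side, having a fixed $W$ lets us work with sequences of sofic models and disregard
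all sets of vanishing density. The transfer is given by the single formula \eqref{E-tilde}, and
Lemmas~\ref{L-sigma} and \ref{L-transfer} take the place of the seven lemmas in
Section~4 of \cite{KerLi21}. Lemma~\ref{L-sigma} is a limiting form of Lemmas~4.2 and 4.3 there, and
its principle is familiar from the theory of sofic equivalence relations
\cite{EleLip10,Pau11}. Lemma~\ref{L-transfer} is a limiting form of the rebuilding in Lemmas~4.7 and 4.8 there.
No result of \cite{Aus16} or \cite{KerLi21} is used. The three classical theorems that we quote are stated in
Section~\ref{SS-basic}.

Section~\ref{S-preliminaries} contains definitions and sets up the language of sequences of models.
In Section~\ref{S-SC} we prove that the actions of $G$ in Theorem~\ref{T-main} have property \SCi\
(Theorem~\ref{T-groups}), and in Section~\ref{S-entropy} that property \SCi\ implies the entropy inequality
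(Theorem~\ref{T-entropy}). These two results give Theorem~\ref{T-main}.
Section~\ref{SS-comparison}, which is not needed for this, shows that property SC implies
property \SCi, so that we also recover the more general \cite[Theorem~4.1]{KerLi21}.

\section{Preliminaries}\label{S-preliminaries}

\subsection{Basic notation and terminology}\label{SS-basic}

The groups $G$ and $H$ are countably infinite, as is automatic in Theorem~\ref{T-main}, and $e$ denotes
the identity element of either. Actions are by measure-preserving Borel automorphisms of standard probability
spaces (\emph{p.m.p.}\ for short) and need not be ergodic. We discard invariant null sets whenever convenient.
In particular we take free actions to be free at every point.

A subgroup $A\subseteq G$ is \emph{w-normal} if there is an increasing chain of subgroups
$(G_\lambda )_{\lambda\leq\gamma}$, with $\gamma$ a countable ordinal, such that $G_0 = A$, $G_\gamma = G$,
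each $G_\lambda$ with $\lambda<\gamma$ is normal in $G_{\lambda +1}$, and the group at each limit ordinal
is the union of its predecessors.

We write $\m$ for the uniform probability measure on a nonempty finite set $V$. Put
$\eta (p) = -p\log p - (1-p)\log (1-p)$, a continuous function which increases on $[0,1/2]$ and vanishes at $0$.
For $0\leq p\leq 1/2$ we have
\begin{equation}\label{E-binomial}
|\{ I\subseteq V : \m (I)\leq p \} | \leq \exp (\eta (p)|V|) ,
\end{equation}
because each such $I$ has probability at least $\exp (-\eta (p)|V|)$ when points are selected independently
with probability $p$.

We will use the following classical theorems.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Off an invariant null set, the orbit relation of a p.m.p.\ action of a countable amenable group is
the union of an increasing sequence of Borel equivalence relations with finite classes
(\cite{OrnWei80}; see \cite[Section~10]{KecMil04}).
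\item A Borel graph of bounded degree on a standard Borel space has a maximal independent set which is Borel
\cite[Section~4]{KecSolTod99}.
\item A finitely generated group of at most linear growth is virtually cyclic
(\cite{Jus71}; see \cite[Chapter~3]{Man12}).
\end{enumerate}

\subsection{Shannon orbit equivalence}

Two free p.m.p.\ actions of $G$ and $H$ are \emph{orbit equivalent} if their spaces can be identified,
modulo invariant null sets, with a single $(X,\mu )$ on which the two actions have the same orbits.
Given such an identification, put
\[
X_{g,t} = \{ x\in X : gx = tx \} \qquad (g\in G,\ t\in H).
\]
These sets partition $X$ when $g$ is fixed, and also when $t$ is fixed. The actions are
\emph{Shannon orbit equivalent} if the identification can be made so that each of these partitions has
finite Shannon entropy, where the Shannon entropy of a partition $\{ P_i \}$ is $-\sum_i \mu (P_i )\log \mu (P_i )$.

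\subsection{Sofic approximations and sofic measure entropy}

Let $V_1 , V_2 ,\dots$ be nonempty finite sets. We will deal with sequences of subsets of these sets
and sequences of maps defined on them, and we usually suppress the index $n$.
Given subsets $I = \{ I_n \}$, a statement holds \emph{for most $v\in I$} if the number of $v\in I_n$ at which it
fails is $o(|V_n |)$. When $I_n = V_n$ we just say \emph{for most $v$}.

A sequence of maps $\Pi = \{ \pi_n : G\to\Sym (V_n )\}$ is a \emph{sofic approximation sequence} if for all $f,g\in G$
we have $\pi_f \pi_g v = \pi_{fg} v$ for most $v$ and, when $f\neq g$, also $\pi_f v\neq \pi_g v$ for most $v$.
Note that then $\pi_e v = v$ for most $v$.

Let $G\curvearrowright (X,\mu )$ be a p.m.p.\ action. Given a finite Borel partition $\sC$, a finite set
$F\subseteq G$ containing $e$, and a $\delta > 0$, put $\sC_F = \bigvee_{g\in F} g\sC$ and let
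$\Map (\sC ,F,\delta ,\pi_n )$ be the set of maps $\varphi : V_n \to X$ satisfying
\begin{equation}\label{E-map}
\begin{gathered}
\sum_{C\in\sC} \m \big(\pi_g \varphi^{-1} (C)\,\Delta\, \varphi^{-1} (gC)\big) < \delta \quad\text{for all } g\in F, \\
\sum_{C\in\sC_F} |\m (\varphi^{-1} (C)) - \mu (C)| < \delta .
\end{gathered}
\end{equation}
For a finite Borel partition $\sP$, the \emph{$\sP$-name} of $\varphi$ is the function sending $v$ to the atom
of $\sP$ containing $\varphi (v)$. We write $|\Omega |_\sP$ for the number of $\sP$-names of members of a set $\Omega$ of maps.
Define
\[
h_{\Pi ,\mu} (\sP ) = \inf_{\sC\geq\sP} \inf_F \inf_{\delta > 0} \limsup_{n\to\infty}
\frac{1}{|V_n |} \log |\Map (\sC ,F,\delta ,\pi_n )|_\sP .
\]
This is the definition of \cite{Ker13} used in \cite{KerLi21}, since the homomorphisms from the algebra generated by $\sC_F$
to the power set of $V_n$ are exactly the maps of the form $C\mapsto\varphi^{-1} (C)$.
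The \emph{maximum sofic measure entropy} $h_\mu (G\curvearrowright X)$ is the supremum of $h_{\Pi ,\mu} (\sP )$ over all
$\Pi$ and $\sP$. It is $-\infty$ if there is no $\Pi$.

\subsection{Models}\label{SS-models}

Fix $\Pi$, and fix a countable $G$-invariant algebra $\sA$ of subsets of $X$ that generates the Borel $\sigma$-algebra.
For sequences of subsets of $V_n$ we write $I\approx J$ if $\m (I_n \Delta J_n )\to 0$.
For sequences of maps $V_n \to X$ we write $\alpha\approx\beta$ \emph{on $I$} if, for each $B\in\sA$, the equivalence
$\alpha (v)\in B \Leftrightarrow \beta (v)\in B$ holds for most $v\in I$. We omit ``on $I$'' when $I_n = V_n$.
This is an equivalence relation. It persists if we replace $I$ by some $J\approx I$, if we
apply an element of $G$ to both sides, or if we precompose both sides with
a sequence of permutations and replace $I$ by its preimage.

\begin{definition}
A sequence $\varphi = \{ \varphi_n : V_n \to X \}$ is a \emph{model} (or a \emph{$G$-model over $\Pi$}) if
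$\m (\varphi^{-1} (B))\to\mu (B)$ for all $B\in\sA$ and $\varphi\circ\pi_g \approx g\varphi$ for all $g\in G$.
A \emph{family of models} is a sequence of nonempty finite sets $\Omega_n$ of maps $V_n \to X$ such that every
choice of $\varphi_n \in\Omega_n$ gives a model. Two models $\varphi$ and $\psi$ \emph{agree over} a set $B\in\sA$ if
$\varphi^{-1} (B)\approx\psi^{-1} (B)$.
\end{definition}

The condition $\varphi\circ\pi_g \approx g\varphi$ says precisely that
$\pi_g \varphi^{-1} (B)\approx\varphi^{-1} (gB)$ for all $B\in\sA$. In a family of models each of the defining limits
is uniform over $\Omega_n$, as one sees by choosing the worst $\varphi_n$ for every $n$.

\begin{lemma}\label{L-basic}
Let $\varphi$ and $\psi$ be models.
\begin{enumerate}
\item \textup{(Patching)} Suppose that $B\in\sA$ is the union of sets $B_1 , B_2 ,\ldots\in\sA$. A statement which for each $i$
holds for most $v\in\psi^{-1} (B_i )$ holds for most $v\in\psi^{-1} (B)$.
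\item If $\varphi$ and $\psi$ agree over every member of a collection $\sD\subseteq\sA$, then they agree over every
$B\in\sA$ in the $\sigma$-algebra generated by the $G$-translates of members of $\sD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every $k$, the limit superior of the measure of the exceptional set is at most
$\mu (B\setminus\bigcup_{i\leq k} B_i )$. Let $k\to\infty$.

(ii) The members of $\sA$ over which $\varphi$ and $\psi$ agree form a $G$-invariant algebra. This algebra therefore
contains sets $B'$ with $\mu (B\Delta B' )$ as small as we wish, and for these we have
$\limsup_n \m (\varphi^{-1} (B)\Delta\psi^{-1} (B)) \leq 2\mu (B\Delta B' )$.
\end{proof}

\begin{lemma}\label{L-families}
Let $\sP\subseteq\sA$ be a finite partition of $X$.
\begin{enumerate}
\item If $h_{\Pi ,\mu} (\sP ) > -\infty$, then over some subsequence of $\Pi$ there is a family of models $\{ \Omega_n \}$
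such that the members of each $\Omega_n$ have distinct $\sP$-names and
$\liminf_n |V_n |^{-1} \log |\Omega_n | \geq h_{\Pi ,\mu} (\sP )$.
\item Every family of models $\{ \Omega_n \}$ over $\Pi$ satisfies
$\limsup_n |V_n |^{-1} \log |\Omega_n |_\sP \leq h_{\Pi ,\mu} (\sP )$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take finite partitions $\sP\leq\sC_1 \leq\sC_2 \leq\cdots$ which together generate the algebra $\sA$, and finite sets
$F_k \ni e$ increasing to $G$. Choose $n_1 < n_2 < \cdots$ such that
\[
\frac{1}{|V_{n_k} |} \log |\Map (\sC_k ,F_k ,1/k,\pi_{n_k} )|_\sP \geq h_{\Pi ,\mu} (\sP ) - \frac1k ,
\]
and from the $k$th of these sets of maps select one map for each $\sP$-name that occurs.

(ii) Let $\sC\geq\sP$, $F\ni e$, and $\delta > 0$ be given. Inside each atom of $\sP$, approximate the nonempty atoms of $\sC_F$
by a partition into members of $\sA$, and send each piece to a point of the atom that it approximates.
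This gives a map $\theta : X\to X$ which has finite range, has fibres in $\sA$, maps each atom of $\sP$ into itself, and satisfies
$\sum_{C\in\sC_F} \mu (\theta^{-1} (C)\Delta C) < \delta /2$. If $\varphi$ is a model, then the sums in
\eqref{E-map} for $\theta\circ\varphi_n$ converge to
\[
\sum_{C\in\sC} \mu \big(g\theta^{-1} (C)\,\Delta\,\theta^{-1} (gC)\big)
\quad\text{and}\quad
\sum_{C\in\sC_F} |\mu (\theta^{-1} (C)) - \mu (C)| .
\]
These limits are less than $\delta$, since $\sC_F$ refines both $\sC$ and $g\sC$. Hence for large $n$ we have
$\theta\circ\varphi_n \in\Map (\sC ,F,\delta ,\pi_n )$ for all $\varphi_n \in\Omega_n$.
As $\theta\circ\varphi_n$ and $\varphi_n$ have the same $\sP$-name, the claim follows.
\end{proof}

\section{Property \SCi}\label{S-SC}

In this section $G\curvearrowright (X,\mu )$ is a free p.m.p.\ action. For $W\subseteq X$ and $g\in G$ we put
\[
W_g = W\cap g^{-1} W .
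\]

\subsection{Definition and two lemmas}

A \emph{graphing} is a family $\cU = (U_g )_{g\in G}$ of Borel subsets of $X$. We view it as the undirected graph on $X$
with an edge between $x$ and $gx$ for each $g\in G$ and $x\in U_g$. It \emph{connects $W$ along} a set
$T\subseteq G$ if $x$ and $gx$ lie in the same component whenever $g\in T$ and $x\in W_g$. The path between them is allowed to leave $W$.
A \emph{weight} is a function $w : G\to [1,\infty )$, and we set
\[
\cost_w (\cU ) = \sum_{g\in G} w(g)\mu (U_g ).
\]
Cost is countably subadditive under termwise unions of graphings.

\begin{definition}\label{D-SCi}
The action has \emph{property \SCi} if for every weight $w$ there are a Borel set $W\subseteq X$ and a graphing $\cU$ such that
\begin{enumerate}
\item $SW = X$ for some finite set $S\subseteq G$,
\item $\cU$ connects $W$ along $G$,
\item $U_e = W$ and $\cost_w (\cU )\leq 1$.
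\end{enumerate}
\end{definition}

The edges coming from $U_e$ are loops and have no effect on connectivity. We require $U_e = W$ only so that
the cost accounts for the measure of $W$.

\begin{lemma}\label{L-growth}
Let $A$ be a group which is neither locally finite nor virtually cyclic. Let $\ell : A\to [0,\infty )$ satisfy
$\ell (fg)\leq\ell (f) + \ell (g)$ for all $f,g\in A$, and suppose that the sets $B_r = \{ g\in A : \ell (g)\leq r \}$ for $r\in\Nb$ are finite.
Then $\limsup_{r\to\infty} |B_r |/r = \infty$.
\end{lemma}

\begin{proof}
Suppose instead that $|B_r |\leq Cr$ for all $r\geq 1$. Every finite set $F\subseteq A$ lies in some $B_k$, and then
$|F^n |\leq Ckn$. So by (F3) all finitely generated subgroups of $A$ are virtually cyclic. One of them is infinite,
and hence $A$ has an element $a$ of infinite order. Let $g_1 ,\dots ,g_m$ lie in distinct left cosets of $\langle a\rangle$.
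The $mn$ elements $g_i a^j$ with $1\leq i\leq m$ and $1\leq j\leq n$ are distinct, so that
$mn\leq C(n\ell (a) + \max_i \ell (g_i ) + 1)$. Letting $n\to\infty$ gives $m\leq C\ell (a)$.
Thus $\langle a\rangle$ has finite index in $A$, a contradiction.
\end{proof}

In the next lemma $[x]_E$ is the $E$-class of $x$, and $1/\infty = 0$.

\begin{lemma}\label{L-forest}
Let $A$ be an amenable subgroup of $G$, and let $E$ be a Borel equivalence relation on a Borel set $W\subseteq X$
whose classes are contained in $A$-orbits. Let $T\subseteq A$ be finite and $\delta > 0$. Then there are Borel sets
$U_g \subseteq W_g$ for $g\in T$ such that
\[
\sum_{g\in T} \mu (U_g ) \leq \int_W \frac{d\mu (x)}{|[x]_E |} + \delta
\]
and the equivalence relation generated by $E$ and the pairs $(x,gx)$ with $g\in T$ and $x\in U_g$ contains all of the
pairs $(x,gx)$ with $g\in T$ and $x\in W_g$.
\end{lemma}

\begin{proof}
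By (F1) the restriction to $W$ of the orbit relation of $A$ is an increasing union of Borel equivalence relations
$R_n$ with finite classes. Fix $n$. For each $R_n$-class $K$, form the finite multigraph whose vertices are the
$(E\cap R_n )$-classes in $K$ and which has an edge between the classes of $x$ and $gx$ for each $(g,x)\in T\times K$ with $gx\in K$.
Choose a maximal acyclic set of edges. This can be done in a Borel way by selecting edges greedily with respect to
a Borel linear order on $T\times X$. Let $U_g'$ be the set of $x$ for which $(g,x)$ is chosen, let
$U_g'' = \{ x\in W_g : (x,gx)\notin R_n \}$, and put $U_g = U_g' \cup U_g''$.
The chosen forest has the same components as the multigraph, which gives the last assertion of the lemma.

A finite forest has no more edges than vertices, and so for every $K$ we have
$\sum_{g\in T} |U_g' \cap K| \leq \sum_{x\in K} 1/|[x]_{E\cap R_n} |$. Since $R_n$ preserves $\mu$, averaging over
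its classes preserves integrals, whence
\[
\sum_{g\in T} \mu (U_g' ) \leq \int_W \frac{d\mu (x)}{|[x]_{E\cap R_n} |} .
\]
As $n\to\infty$ the integrand decreases to $1/|[x]_E |$ and each $\mu (U_g'' )$ tends to zero.
So it suffices to take $n$ large.
\end{proof}

\subsection{Groups whose actions have property \SCi}

\begin{theorem}\label{T-groups}
Suppose that $G$ has a w-normal subgroup $A$ which is amenable, not locally finite, and not virtually cyclic.
Then every free p.m.p.\ action $G\curvearrowright (X,\mu )$ has property \SCi.
\end{theorem}

\begin{proof}
Let $w$ be a weight. By increasing $w$ we may assume that it is integer-valued and finite-to-one and that
$w(g^{-1} ) = w(g)$ for all $g$. For $g\in A$ put
\[
\ell (g) = \min \{ w(g_1 ) + \dots + w(g_k ) : k\geq 0,\ g_i \in A,\ g = g_k \cdots g_1 \} .
\]
Then $\ell$ is subadditive and its balls $B_r \subseteq A$ are finite and symmetric. Using Lemma~\ref{L-growth} and the fact that
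$A$ is not locally finite, fix an $r\geq w(e)$ such that $|B_r |\geq 20r$ and $B_r$ generates an infinite subgroup.

By (F2) there is a Borel maximal independent set $W$ for the graph which joins $x$ to $gx$ for
$g\in B_{2r} \setminus \{ e\}$. Maximality gives $B_{2r} W = X$. Independence makes the sets $gW$ for $g\in B_r$
disjoint, so that $\mu (W)\leq 1/(20r)$. Choose numbers $\delta_g > 0$ with $\sum_{g\in G} w(g)\delta_g \leq 1/4$.
We build $\cU$ in three steps.

\smallskip
\emph{Step 1: infinite components.}
Let $E$ be the equivalence relation on $W$ generated by the pairs $(x,gx)$ with $g\in B_{5r}$ and $x\in W_g$.
We claim that every $E$-class $K$ is infinite. Any $y\in B_r B_{2r} K$ lies in $B_{2r} z$ for some $z\in W$, and
then $z\in W\cap B_{5r} K = K$. So $B_{2r} K$ is invariant under the infinite group generated by $B_r$.
By freeness it is infinite, and hence so is $K$.

Apply Lemma~\ref{L-forest} to the equality relation on $W$, with $T = B_{5r}$ and $\delta = 1/(20r)$. We get sets
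$N_g \subseteq W_g$ for $g\in B_{5r}$, with $\sum_g \mu (N_g )\leq 1/(10r)$, such that the pairs $(x,gx)$ for $x\in N_g$ generate $E$.
For each $g\in B_{5r}$ fix a factorization $g = g_k \cdots g_1$ which realizes $\ell (g)$, and put the set
$g_{i-1} \cdots g_1 N_g$ into $U_{g_i}$ for $i=1,\dots ,k$. This joins $x$ to $gx$ for all $x\in N_g$
at a cost of at most $\ell (g)\mu (N_g )$. Now every $E$-class lies in one component, and the cost so far is at most
$5r/(10r) = 1/2$.

\smallskip
\emph{Step 2: connecting along $A$.}
For each $g\in A$ apply Lemma~\ref{L-forest} to $E$, with $T = \{ g\}$ and $\delta = \delta_g$.
The integral vanishes because the $E$-classes are infinite, so we get a set of measure at most $\delta_g$,
which we add to $U_g$. Now $\cU$ connects $W$ along $A$.

\smallskip
\emph{Step 3: connecting along $G$.}
For each $g\in G\setminus A$ add to $U_g$ a Borel set $M_g \subseteq W_g$ of measure at most $\delta_g$ which
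meets every $A$-orbit that meets $W_g$. To find $M_g$, write the restriction to $W_g$ of the orbit relation of $A$
as an increasing union of Borel equivalence relations $R_n$ with finite classes, and take a Borel transversal for $R_n$ with $n$ large.
Its measure is $\int_{W_g} |[x]_{R_n} |^{-1} \, d\mu (x)$. This tends to zero, since by Poincar\'e recurrence
$Ax\cap W_g$ is infinite for a.e.\ $x\in W_g$.

Let $(G_\lambda )_{\lambda\leq\gamma}$ be a chain witnessing the w-normality of $A$. We show by transfinite induction that $\cU$
connects $W$ along $G_\lambda$. The case $\lambda = 0$ is Step~2, and at a limit ordinal there is nothing to prove.
Assume the claim for $\lambda$, and let $g\in G_{\lambda +1} \setminus A$ and $x\in W_g$. Pick an $a\in A$ with $ax\in M_g$.
The four points
\[
x,\qquad ax,\qquad gax = (gag^{-1} )gx,\qquad gx
\]
all lie in $W$. The first two are in the same component because $a\in G_\lambda$, the middle two are
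joined by an edge, and the last two are in the same component because $gag^{-1} \in G_\lambda$.
This completes the induction.

\smallskip
Finally, replace $U_e$ by $W$. Then $\cost_w (\cU )\leq 1/2 + 1/4 + w(e)/(20r) < 1$.
\end{proof}

\subsection{Comparison with property SC}\label{SS-comparison}

Call a subset of $G$ \emph{admissible} if it is finite and symmetric and contains $e$.
Property SC for our action \cite[Definition~3.1]{KerLi21} asks the following. For every nonnegative function $\Upsilon$ on the
nonempty finite subsets of $G$ there is an admissible $S$ such that, for every admissible $T$, one can find admissible sets
$L_1 ,\dots ,L_m$ and Borel sets $W,\cV_1 ,\dots ,\cV_m$ with $\sum_j \Upsilon (L_j )\mu (\cV_j )\leq 1$ and $SW = X$ so that,
for $g\in T$ and $x\in W_g$, the points $x$ and $gx$ are joined by a path of uniformly bounded length
each of whose edges has the form $\{ y,fy\} \subseteq\cV_j$ with $f\in L_j$ for some $j$.

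\begin{proposition}\label{P-SC}
Property SC implies property \SCi.
\end{proposition}

\begin{proof}
Let $w$ be a weight, and write $w(F) = \sum_{g\in F} w(g)$. Given $\delta > 0$, take $\Upsilon (F) = w(F)/\delta$ and
$U_g = \bigcup_{j : g\in L_j} \cV_j$ above. This yields an admissible $S$ such that for every finite $T$ there are a Borel set $W$ with
$SW = X$ and a graphing of cost at most $\delta$ which connects $W$ along $T$. We can also arrange that $\mu (W)\leq 2\delta$.
Indeed, enlarge $T$ to contain $Sf$ for some $f\notin S$. Then for each $x\in W$ the set $Tx$ contains a point of $W$ other than $x$,
so that $x$ is an endpoint of an edge.

Put $S_0 = \{ e\}$. Recursively for $k\geq 1$, choose $\delta_k > 0$ with $\delta_k (1 + 2w(S_{k-1} ))\leq 2^{-k}$ and let $S_k$
be the set $S$ obtained for $\delta_k$. Take finite sets $F_k$ increasing to $G$ and put $P_k = S_k \cdots S_1$.
Let $W^{(k)}$ and $\cU^{(k)}$ be the set and graphing obtained for $\delta_k$ and
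$T = S_k S_{k+1} \cup P_k F_k P_k^{-1}$. Let $\cU$ consist of the edges of all of the $\cU^{(k)}$ together with the edges $\{ y,gy\}$ for
$k\geq 1$, $y\in W^{(k)}$, and $g\in S_{k-1}$. Its cost is at most $1$. Put $W = W^{(1)}$ and shrink $U_e$ to $W$.

Given $x\in W^{(k)}$, choose $y\in W^{(k+1)} \cap S_{k+1} x$ and then $z\in W^{(k)} \cap S_k y$. The graphing $\cU^{(k)}$ joins
$x$ to $z$, and $\{ y,z\}$ is an edge, so $x$ is joined to $y$. By induction, every $x\in W$ is joined to a point of $W^{(k)} \cap P_k x$ for
every $k$. Now let $g\in G$ and $x\in W_g$, and take $k$ with $g\in F_k$. Then $x$ and $gx$ are joined to two points of
$W^{(k)}$ that differ by an element of $P_k F_k P_k^{-1}$, and these are joined to each other by $\cU^{(k)}$.
So $\cU$ connects $W$ along $G$.
\end{proof}

\section{Measure entropy and Shannon orbit equivalence}\label{S-entropy}

In view of Theorem~\ref{T-groups}, the following result completes the proof of Theorem~\ref{T-main}.

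\begin{theorem}\label{T-entropy}
Let $G$ and $H$ have free p.m.p.\ actions on $(X,\mu )$ with the same orbits. Suppose that the action of $G$ has
property \SCi\ and that for each $g\in G$ the partition $\{ X_{g,t} : t\in H\}$ has finite Shannon entropy. Then
\[
h_\mu (H\curvearrowright X)\geq h_\mu (G\curvearrowright X).
\]
\end{theorem}

The letters $f,g$ will denote elements of $G$, and $s,t$ elements of $H$. In the two lemmas below,
$\sA$ is a countable algebra which generates the Borel $\sigma$-algebra, is invariant under both actions, and contains the sets $X_{g,t}$.
Models for both groups are taken with respect to $\sA$. We fix a sofic approximation sequence
$\Pi = \{ \pi_n : G\to\Sym (V_n )\}$ and a $G$-model $\psi$ over $\Pi$. ``Patching'' refers to
Lemma~\ref{L-basic}(i) for this $\psi$.

\begin{lemma}\label{L-sigma}
There is a sofic approximation sequence $\Sigma = \{ \sigma_n : H\to\Sym (V_n )\}$ with $\sigma_e = \id$ such that
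$\psi$ is an $H$-model over $\Sigma$ and, for all $g$ and $t$,
\begin{equation}\label{E-sigma}
\sigma_t v = \pi_g v \quad\text{for most } v\in\psi^{-1} (X_{g,t} ).
\end{equation}
\end{lemma}

\begin{proof}
Define maps $\sigma_t' : V_n \to V_n$ by $\sigma_t' v = \pi_g v$ for $v\in\psi^{-1} (X_{g,t} )$. Fix $s$ and $t$.
As $f$ and $g$ vary, the sets $X_{g,t} \cap g^{-1} X_{f,s} \subseteq X_{fg,st}$ cover $X$. For most $v$ in the preimage
under $\psi$ of such a set we have $\psi (\pi_g v)\in X_{f,s}$ and
\[
\sigma_s' \sigma_t' v = \pi_f \pi_g v = \pi_{fg} v = \sigma_{st}' v .
\]
By patching, $\sigma_s' \sigma_t' v = \sigma_{st}' v$ for most $v$. If $s\neq t$, then the sets $X_{f,s} \cap X_{g,t}$
with $f\neq g$ cover $X$, and patching shows in the same way that $\sigma_s' v\neq\sigma_t' v$ for most $v$.

Since $\sigma_e' = \pi_e$, we have $\sigma_{t^{-1}}' \sigma_t' v = v$ for most $v$. On the set of such $v$ the map
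$\sigma_t'$ is injective, and so there is a permutation $\sigma_t$ with $\sigma_t v = \sigma_t' v$ for most $v$.
We may take $\sigma_e = \id$. Because $\sigma_t$ preserves $\m$, we have
$\sigma_s \sigma_t v = \sigma_s' \sigma_t v = \sigma_s' \sigma_t' v$ for most $v$. Thus $\Sigma$ is a sofic approximation
sequence satisfying \eqref{E-sigma}. Finally, on $\psi^{-1} (X_{g,t} )$ we have
$\psi\circ\sigma_t \approx\psi\circ\pi_g \approx g\psi = t\psi$, and patching over $g$ gives $\psi\circ\sigma_t \approx t\psi$.
\end{proof}

Fix such a $\Sigma$. Let $W\in\sA$ be a set which meets every orbit, and put
\[
W_{g,t} = W\cap g^{-1} W\cap X_{g,t} .
\]
Note that $W_{e,e} = W$ and $\bigcup_g W_{g,t} = W\cap t^{-1} W$. Enumerate $H$ as $t_1 = e, t_2 , t_3 ,\dots$. The sets
$Z_i = t_i^{-1} W\setminus\bigcup_{j<i} t_j^{-1} W$ belong to $\sA$ and partition $X$. For any map $\varphi : V_n \to X$
define $\tilde{\varphi} : V_n \to X$ by
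\begin{equation}\label{E-tilde}
\tilde{\varphi} (v) = t_i^{-1} \varphi (\sigma_{t_i} v) \quad\text{for } v\in\psi^{-1} (Z_i ).
\end{equation}
In words, we travel from $v$ to $W$ by the route that $\psi$ prescribes, evaluate $\varphi$ there, and travel back in $X$.
In particular $\tilde{\varphi} = \varphi$ on $\psi^{-1} (W)$.

\begin{lemma}\label{L-transfer}
Let $\varphi$ be a $G$-model over $\Pi$ which agrees with $\psi$ over every $W_{g,t}$.
Then $\tilde{\varphi}$ is an $H$-model over $\Sigma$.
\end{lemma}

\begin{proof}
For most $v\in\psi^{-1} (W_{g,t} )$ we have $\sigma_t v = \pi_g v$ and $\varphi (v)\in X_{g,t}$. Hence
$\varphi\circ\sigma_t \approx\varphi\circ\pi_g \approx g\varphi\approx t\varphi$ on this set, and patching over $g$ gives
\begin{equation}\label{E-partial}
\varphi\circ\sigma_t \approx t\varphi \quad\text{on } \psi^{-1} (W\cap t^{-1} W).
\end{equation}

We deduce that the route in \eqref{E-tilde} does not matter, in the sense that for every $s\in H$
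\begin{equation}\label{E-route}
\tilde{\varphi} \approx s^{-1} \varphi\circ\sigma_s \quad\text{on } \psi^{-1} (s^{-1} W).
\end{equation}
To see this, take $t = st_i^{-1}$ in \eqref{E-partial} and precompose with $\sigma_{t_i}$. As $\psi$ is an $H$-model, we get
$\varphi\circ\sigma_s \approx st_i^{-1} \varphi\circ\sigma_{t_i}$ on $\psi^{-1} (t_i^{-1} W\cap s^{-1} W)$.
On the subset $\psi^{-1} (Z_i \cap s^{-1} W)$ the right side equals $s\tilde{\varphi}$. Patching over $i$ yields \eqref{E-route}.

Now let $s,t\in H$. Precomposing \eqref{E-route} with $\sigma_t$, and then using \eqref{E-route} with $st$ in place of $s$, we obtain
\[
\tilde{\varphi} \circ\sigma_t \approx s^{-1} \varphi\circ\sigma_{st} \approx t\tilde{\varphi}
\quad\text{on } \psi^{-1} ((st)^{-1} W).
\]
The sets $(st)^{-1} W$ for $s\in H$ cover $X$, and so $\tilde{\varphi} \circ\sigma_t \approx t\tilde{\varphi}$ by patching.

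It remains to check the distribution of $\tilde{\varphi}$. The set
$t_i Z_i = W\setminus\bigcup_{j<i} (W\cap t_i t_j^{-1} W)$ lies in the $\sigma$-algebra generated by the sets $W_{g,t}$.
Lemma~\ref{L-basic}(ii) therefore gives
$\sigma_{t_i} \psi^{-1} (Z_i )\approx\psi^{-1} (t_i Z_i )\approx\varphi^{-1} (t_i Z_i )$. So for $B\in\sA$ we have
\[
\sigma_{t_i} \big(\psi^{-1} (Z_i )\cap\tilde{\varphi}^{-1} (B)\big)
= \big(\sigma_{t_i} \psi^{-1} (Z_i )\big)\cap\varphi^{-1} (t_i B)
\approx \varphi^{-1} (t_i (Z_i \cap B)),
\]
whence $\m (\psi^{-1} (Z_i )\cap\tilde{\varphi}^{-1} (B))\to\mu (Z_i \cap B)$. Summing over $i$ gives
$\liminf_n \m (\tilde{\varphi}^{-1} (B))\geq\mu (B)$. The same holds for $X\setminus B$, and so
$\m (\tilde{\varphi}^{-1} (B))\to\mu (B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-entropy}]
Let $\Pi$ be a sofic approximation sequence for $G$ and $\sP$ a finite Borel partition such that
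$h := h_{\Pi ,\mu} (\sP ) > -\infty$. If there are none, there is nothing to prove. Let $\eps > 0$. We will show that
$h_\mu (H\curvearrowright X)\geq h-\eps$.

\smallskip
\emph{Step 1: recording the cocycle on $W$.}
Since $-(1-p)\log (1-p)\leq p$, the Shannon hypothesis gives $\sum_t \eta (\mu (X_{g,t} )) < \infty$ for every $g$.
By dominated convergence we can choose the numbers $w(g)\geq 3$ so large that
\[
\sum_{g\in G} \sum_{t\in H} \eta \big(\min \{ 1/w(g),\mu (X_{g,t} )\} \big) < \eps .
\]
Take $W$, $S$, and $\cU$ as in Definition~\ref{D-SCi} for the weight $w$, and list the sets $U_g \cap X_{g,t}$ for
$(g,t)\in G\times H$ as $D_1 , D_2 ,\dots$. One of them is $W = U_e \cap X_{e,e}$. As $\mu (U_g )\leq 1/w(g)$, we have
$\sum_i \eta (\mu (D_i )) < \eps$. Choose numbers $p_i$ with $\mu (D_i ) < p_i \leq 1/2$ and $\sum_i \eta (p_i ) < \eps$.

We claim that each $W_{g,t}$ lies in the $\sigma$-algebra generated by the $G$-translates of the sets $D_i$.
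For $y\in U_f \cap X_{f,s}$, label the step from $y$ to $fy$ by $(f,s)\in G\times H$ and the reverse step by $(f,s)^{-1}$.
A path in $\cU$ which starts at $x$ and whose labels, multiplied from right to left, have product $(g,t)$ ends at $gx = tx$.
Since $\cU$ connects $W$ along $G$ and both actions are free, $W_{g,t}$ is exactly the set of $x\in W\cap g^{-1} W$ at
which such a path starts. The starting points of the paths with a prescribed sequence of labels and directions form a
finite intersection of $G$-translates of the $D_i$. There are countably many such sequences, and the claim follows.

\smallskip
\emph{Step 2: many models with the same record.}
Let $\sA$ be a countable algebra which generates the Borel $\sigma$-algebra, is invariant under both actions, and contains
$\sP$ and all of the sets $X_{g,t}$ and $U_g$. Pass to a subsequence of $\Pi$ and take a family of $G$-models
$\{ \Omega_n \}$ as in Lemma~\ref{L-families}(i). Since $\mu (D_i ) < p_i$, there are integers $k_n \geq 0$ tending to infinity such that
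$\m (\varphi^{-1} (D_i ))\leq p_i$ for all $\varphi\in\Omega_n$ and $i\leq k_n$. By \eqref{E-binomial}, the tuple
$(\varphi^{-1} (D_i ))_{i\leq k_n}$ takes at most $\exp (\eps |V_n |)$ values on $\Omega_n$. It is therefore constant on a
subset $\Omega_n'$ with
\[
|\Omega_n' |\geq\exp (-\eps |V_n |)\, |\Omega_n | .
\]
Fix $\psi_n \in\Omega_n'$, and use the model $\psi = \{ \psi_n \}$ to define $\Sigma$ and $\varphi\mapsto\tilde{\varphi}$ as above.
Every model chosen from the sets $\Omega_n'$ agrees with $\psi$ over each $D_i$, and hence over each $W_{g,t}$ by Step~1 and
Lemma~\ref{L-basic}(ii). By Lemma~\ref{L-transfer} the sets
$\tilde{\Omega}_n = \{ \tilde{\varphi} : \varphi\in\Omega_n' \}$ form a family of $H$-models over $\Sigma$.

\smallskip
\emph{Step 3: counting.}
Put $\sQ = \bigvee_{g\in S} g^{-1} \sP$. Among the pairs $\varphi_n ,\varphi_n' \in\Omega_n'$ for which
$\tilde{\varphi}_n$ and $\tilde{\varphi}_n'$ have the same $\sQ$-name, choose one that maximizes the measure of the set where the
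$\sP$-names of $\varphi_n$ and $\varphi_n'$ differ. Call this maximum $\delta_n$. We claim that $\delta_n \to 0$.

Let $g\in S$. On $\psi^{-1} (W)$ we have $\tilde{\varphi} = \varphi$ and $\tilde{\varphi}' = \varphi'$, so that for every $v$ in this set
the points $g\varphi (v)$ and $g\varphi' (v)$ lie in the same atom of $\sP$. Since $\varphi$ and $\varphi'$ are $G$-models,
their $\sP$-names coincide for most points of $\pi_g \psi^{-1} (W)$. The claim follows because $S$ is finite and
$\bigcup_{g\in S} \pi_g \psi^{-1} (W)\approx\psi^{-1} (SW) = V_n$.

The members of $\Omega_n'$ have distinct $\sP$-names. So by \eqref{E-binomial}, for large $n$ the number of
$\varphi\in\Omega_n'$ for which $\tilde{\varphi}$ has a given $\sQ$-name is at most
$\exp (\eta (\delta_n )|V_n |)\, |\sP |^{\delta_n |V_n |} = \exp (o(|V_n |))$.
Applying Lemma~\ref{L-families}(ii) to the action of $H$, we conclude that
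\begin{align*}
h_\mu (H\curvearrowright X)\geq h_{\Sigma ,\mu} (\sQ )
&\geq \limsup_{n\to\infty} \frac{1}{|V_n |} \log |\tilde{\Omega}_n |_\sQ \\
&\geq \liminf_{n\to\infty} \frac{1}{|V_n |} \log |\Omega_n' | \geq h-\eps . \qedhere
\end{align*}
\end{proof}

\begin{remark}
Theorem~\ref{T-entropy} and Proposition~\ref{P-SC} together give \cite[Theorem~4.1]{KerLi21}.
As in that paper, finite Shannon entropy is needed only for the partitions indexed by elements of $G$.
\end{remark}

\end{document}
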